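\documentclass[11pt]{amsart}
\usepackage[margin=1.15in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks=true]{hyperref}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\newcommand\R{{\mathbb R}}
\newcommand\T{{\mathbb T}}
\newcommand\eps{\varepsilon}
\newcommand\cK{{\mathcal K}}
\newcommand\cR{{\mathcal R}}
\newcommand\sB{{\mathsf B}}
\newcommand\jv[1]{\langle #1\rangle}
\newcommand\dd{\,\mathrm d}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\dv}{div}
\newcommand\step[1]{\smallskip\noindent\textbf{#1.}}

\begin{document}

\title[Implosion for the Landau equation]{Implosion for the Landau equation with a bounded measurable collision frequency}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We study the inhomogeneous Landau equation for Maxwell molecules in dimension three, with the collision operator multiplied by a function $\nu(t,x)$ lying between two positive constants. Such a factor preserves the conservation laws, the H theorem, and the De Giorgi estimates which give regularity under hydrodynamic bounds. We prove that these bounds can fail: for a suitable $\nu$, smooth except at one point, a smooth and spatially homogeneous datum produces a solution whose density blows up in finite time. The collisions are concentrated on a set of Besicovitch type, which is almost invisible to all particles except those with prescribed velocities. The H theorem then forces the emission of a cold dense beam, whose focus is a smaller and denser copy of the initial state.
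\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

\subsection{The question studied and its history}

The Landau equation for Maxwell molecules with collision frequency $\nu$ reads
\begin{equation}\label{eq:main}
\partial_t f+v\cdot\nabla_x f=\nu(t,x)\,Q(f,f),\qquad t\ge0,\ x\in\R^3,\ v\in\R^3,
\end{equation}
where $f\ge0$ and, with $z=v-v_*$,
\[
Q(f,h)=\nabla_v\cdot\big(a[f]\nabla_vh-h\dv_v a[f]\big),\qquad
a[f](v)=\int_{\R^3}\big(|z|^2I-z\otimes z\big)f(v_*)\dd v_* .
\]
The usual equation is the case $\nu\equiv1$. Whether its large smooth solutions stay smooth is open, as it is for every kernel $|z|^\gamma(|z|^2I-z\otimes z)$ in the physical range $-3\le\gamma\le1$.

Questions of this kind led Imbert and Mouhot \cite{im} to study kinetic Fokker--Planck equations with bounded measurable coefficients. Their H\"older estimate, and the Harnack inequality of Golse, Imbert, Mouhot and Vasseur \cite{gimv}, became the basis of the conditional regularity theory \cite{css,hs}. For moderately soft potentials, solutions are bounded and regular as long as the densities of mass, energy and entropy are bounded and there is no vacuum. The remaining problem is whether these hydrodynamic bounds can be proved; see the surveys \cite{mouhot,silvestre}. For spatially homogeneous solutions, Guillen and Silvestre \cite{gs} excluded blow-up for all physical potentials by showing that the Fisher information decreases.

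The structure used in this theory is largely insensitive to a measurable factor $1\le\nu\le\Lambda$. Equation \eqref{eq:main} has the same local conservation laws, equilibria and H theorem as the usual one. It can still be written in both divergence and non-divergence form, so the conditional $L^\infty$ and H\"older estimates persist. If $\nu$ and $f$ do not depend on $x$, the factor is a change of time. One may therefore ask whether this structure is enough to prevent the density from blowing up. We show that it is not.

We write $\jv v=(1+|v|^2)^{1/2}$. A \emph{classical solution} on a compact time interval is a smooth non-negative solution each of whose derivatives is $O(\jv v^{-k})$ for all $k$, uniformly in $(t,x)$. On $[0,T)$ we require this on compact subintervals.

\begin{theorem}[Implosion]\label{thm:main}
There exist $\Lambda>1$, $T>0$, $x_*\in\R^3$, a non-negative $f_{\rm in}\in C_c^\infty(\R^3_v)$, and a function $\nu$ with
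\[
1\le\nu\le\Lambda,
\]
smooth outside $(T,x_*)$ and equal to $1$ outside a compact set, for which the following holds. Equation \eqref{eq:main} with $f(0,x,v)=f_{\rm in}(v)$ has a unique classical solution on $[0,T)$. It satisfies $f\le C(T-t)^{-1}e^{-|v|}$, and along a sequence $(t_n,x_n)\to(T,x_*)$,
\[
\int_{\R^3}f(t_n,x_n,v)\dd v\ge\frac c{T-t_n},\qquad c>0.
\]
The mean velocity and the temperature at $(t_n,x_n)$ are bounded, and the temperature is bounded away from zero.
\end{theorem}

Consequently no argument which survives multiplication of $Q$ by a bounded measurable function of $(t,x)$, bounded below, can prove global regularity. In particular, the hydrodynamic bounds cannot be obtained from a functional which is conserved by free transport and dissipated by collisions at each point separately.

The theorem does not decide the case $\nu\equiv1$. The constant $\Lambda$ is very large, $\nu$ is adapted to the solution, and only Maxwell molecules are treated.

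The closest earlier result is that of Bedrossian, Chen, Gualdani, Ji, Vicol and Yang \cite{bcgjvy}, who obtain blow-up with $\nu\equiv1$ for the very hard potentials $\gamma\in(\sqrt3,2]$; see \cite{jswzz} for the Boltzmann equation. Their solutions follow an implosion of the compressible Euler equations. For physical potentials the known Euler implosions leave the fluid regime before they become singular; such obstructions are discussed in \cite{ghs}. Chen \cite{chen} proved blow-up for a homogeneous Landau equation with an enlarged reaction term, which does not conserve mass. Here the operator $Q$ is unchanged and no fluid approximation is used.

Our mechanism is as follows. Suppose the gas is close to a homogeneous state $g$ which is not a Maxwellian. Then there is a Maxwellian $M$ which agrees with $g$ near five velocities and has a very high peak elsewhere. We concentrate the collisions on a space-time set whose shadow is almost null, except along those five velocities and along one more velocity $v_0$ under the peak. The particles which meet this set have small entropy relative to $M$, and collisions can only decrease it. This forces the gas on the set to be close to $M$, so that it emits a dense narrow beam of velocity $v_0$. We let $v_0$ depend on $x$ so that the beams meet at one point. There the gas is again close to a multiple of $g$. The De Giorgi theory makes the set of states reached in this way compact, so the process can be repeated with a uniform bound on $\nu$.

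The collision set is a Venetian blind of the kind used by Falconer \cite{falconer} to prescribe projections; we build it from sawtooth functions, in the spirit of Sawyer \cite{sawyer}. The idea of testing a class of methods by a modified equation with a self-reproducing solution is due to Tao \cite{tao}.

\subsection{Plan of the paper}

Section~\ref{sec:tools} collects comparison estimates and properties of the homogeneous equation. Section~\ref{sec:blind} constructs the Venetian blind. Section~\ref{sec:beam} produces the beam in an idealized periodic model. Section~\ref{sec:cycle} transfers this to \eqref{eq:main}, proves an amplification lemma and deduces Theorem~\ref{thm:main}. The appendix recalls interior regularity and continuation.

\section{Comparison estimates and the homogeneous flow}\label{sec:tools}

We set
\[
Y=\partial_t+v\cdot\nabla_x,\quad \rho[f]=\int f\dd v,\quad m[f]=\int\jv v^2|f|\dd v,\quad W=e^{-\jv v},\quad\omega=\jv v^{-6}.
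\]
A \emph{ray} is a curve $t\mapsto(x+tv,v)$. In this section $\nu\ge0$ is smooth and bounded.

\subsection{Barriers}

One has $Q(f,h)=a[f]:D_v^2h+6\rho[f]h$. For $f\ge0$ and $0<\beta\le1$,
\begin{equation}\label{eq:weights}
Q(f,W^\beta)\le\big(7m[f]-\beta\rho[f]\jv v\big)W^\beta,\qquad Q(f,\omega)\le Cm[f]\,\omega .
\end{equation}
The second bound is immediate. For the first, $|z|^2|v|^2-(z\cdot v)^2\le|v|^2|v_*|^2$ gives
\[
W^{-\beta}\big(|z|^2I-z\otimes z\big):D^2W^\beta\le2|v_*|^2-\frac{2\beta|z|^2}{\jv v}\le4|v_*|^2+1-\beta\jv v .
\]

We use the following comparison principle. Let $f$ be a classical solution and let $D$ be $\R^3$ or a ball centered at the origin. Let $u$ be bounded above and continuous on $[s_1,s_2]\times\bar D\times\R^3$, and smooth outside finitely many times. Assume $Yu\le\nu Q(f,u)$ wherever $u>0$. If $u\le0$ at time $s_1$ and on the incoming boundary $\{x\in\partial D,\ x\cdot v\le0\}$, then $u\le0$. Indeed, for $C$ large and any $\iota>0$, the function $u-\iota e^{Ct}(1+|x|^2+|v|^2)$ cannot have a first zero.

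\begin{lemma}[Stability]\label{lem:stab}
Let $f$ be a classical solution. Let $F$ be continuous, and smooth outside finitely many times, on $[s_1,s_2]\times\bar D\times\R^3$, with
\[
|F|+\jv v^2|D_v^2F|\le L\omega,\qquad|YF-\nu Q(F,F)|\le R(t)\omega,\qquad\int_{s_1}^{s_2}\sup_x\nu\dd t\le L .
\]
Assume $|f-F|\le d\,\omega$ at time $s_1$ and on the incoming boundary. There is $L'$, depending only on $L$, such that $|f-F|\le L'(d+\int R)\,\omega$, provided $L'(d+\int R)<1$. In particular, classical solutions are unique.
\end{lemma}

\begin{proof}
Let $w=f-F$ and $e(t)=\sup|w(t)|/\omega$. We have $Q(f,f)-Q(F,F)=Q(f,w)+Q(w,F)$ and $|Q(w,F)|\le CLe\,\omega$. While $e\le1$, also $m[f]\le C(L+1)$. Compare $\pm w$ with a time-dependent multiple of $\omega$, using \eqref{eq:weights}, and apply Gronwall's lemma.
\end{proof}

\begin{lemma}[Almost free flight]\label{lem:free}
Let $f\le4AW$ be a classical solution on $[s_1,s_2]\subset[0,2]$. Let $|v_0|\le V$ and $0<r<1$, and let $\mathcal T$ be the ball of radius $r$ about $(x_0,v_0)$ in $\R^6$. Assume $\nu\le\bar\nu(t)$ along the rays issued from $\mathcal T$ at time $s_1$. Then, with $C=C(A,V,r)$,
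\[
\inf_{\mathcal T}f(s_1)-C\int\bar\nu\le f\big(s_2,x_0+(s_2-s_1)v_0,v_0\big)\le\sup_{\mathcal T}f(s_1)+C\int\bar\nu .
\]
\end{lemma}

\begin{proof}
On these rays $a[f]$ and $\rho[f]f$ are bounded. Apply the maximum principle with the barriers $\text{constant}\pm\big(4Ar^{-2}(|x-(t-s_1)v-x_0|^2+|v-v_0|^2)+C\int_{s_1}^t\bar\nu\big)$.
\end{proof}

\subsection{The homogeneous flow}

Let $G\ge0$ be a non-zero Schwartz function of $v$, with mass $\rho$, mean $u$ and covariance $\Sigma$. Let $M_G$ be the Maxwellian with the same mass, momentum and energy. We denote by $\Phi_\theta G$ the solution at time $\theta$ of $\partial_\theta G=Q(G,G)$.

This equation is linear in disguise \cite{villani}. The quantities $\rho$, $u$, $\tr\Sigma$ are conserved, the traceless part of $\Sigma$ is multiplied by $e^{-12\rho\theta}$, and
\[
Q(G,h)=\rho\big[\Delta_Sh+2\nabla\cdot((v-u)h)+(\tr\Sigma\,I-\Sigma):D^2h\big],
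\]
where $\Delta_S$ is the spherical Laplacian centered at $u$. The evolution generated by this operator is an average of rotations, dilations and Gaussian convolutions, so it is continuous on the Schwartz space. By Duhamel's formula, $\Phi_\theta G$ depends smoothly, in the Schwartz space, on $\theta\ge0$ and on any parameter on which $G$ depends smoothly. It is positive for $\theta>0$.

Let $h(s,M)=s\log(s/M)-s+M\ge0$. By the H theorem and the conservation laws,
\begin{equation}\label{eq:H}
\int h(\Phi_\theta G,M)\dd v\le\int h(G,M)\dd v\qquad\text{for every Maxwellian }M.
\end{equation}
For $M=M_G$ the left side tends to $0$ as $\theta\to\infty$ \cite{villani,dv}. By Dini's theorem and Pinsker's inequality, $\Phi_\theta G\to M_G$ in $L^1$, uniformly on compact families of such $G$.

\begin{lemma}[Smoothing]\label{lem:hom}
Let $G$ and $G_n$ be as above.
\begin{enumerate}
\item If $G_n\le C\omega$ and $G_n\rightharpoonup G$, then $\Phi_\theta G_n\to\Phi_\theta G$ locally uniformly, for each $\theta>0$.
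\item Assume $m[G]\le C_0$ and $G\ge1/C_0$ on a ball of radius $1/C_0$. For $|\bar v|\le5$, $0<\theta\le1$ and any constant $\lambda\ge0$,
\[
|\Phi_\theta G(\bar v)-\lambda|\le C\theta^{-3/2}\int|G-\lambda|\,\psi\dd v+C\lambda\theta,\qquad\psi=\Big(1+\frac{|v-\bar v|^2}\theta\Big)^{-2},
\]
where $C$ depends only on $C_0$.
\end{enumerate}
\end{lemma}

\begin{proof}
In (1), the moments of order at most two converge, hence so do the coefficients of the linear equations. These are locally uniformly parabolic, so the solutions are locally equicontinuous for positive times. Any limit solves the limiting linear equation with datum $G$. It is identified by testing against Schwartz solutions of the adjoint equation.

In (2), $w=\Phi_sG-\lambda$ solves $\partial_sw=Q(\Phi_sG,w)+6\rho\lambda$. The matrix $a=a[\Phi_sG]$ satisfies $cI\le a\le C\jv v^2I$, and $|\dv a|\le C\jv v$. Hence $|a:D^2\psi|+|\dv a||\nabla\psi|\le C\psi/\theta$. Kato's inequality gives
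\[
\sup_{s\le\theta}\int|w(s)|\psi\le C\int|G-\lambda|\psi+C\lambda\theta^{5/2}.
\]
Conclude by the parabolic $L^1$--$L^\infty$ estimate on $(0,\theta]\times B(\bar v,\sqrt\theta)$.
\end{proof}

\section{A Venetian blind}\label{sec:blind}

Let $\T^3=\R^3/\mathbb Z^3$. For a measure $\mu$ on $\R\times\T^3$, let $X_v\mu$ be its image under $(s,y)\mapsto y-sv$. If $\mu$ is a function, then $X_v\mu(y)=\int\mu(s,y+sv)\dd s$. This is the shadow of $\mu$ along the velocity $v$.

\begin{lemma}[Prescribed shadows]\label{lem:blind}
Let $E\subset\R^3$ and $F\subset\R^3\setminus\{0\}$ be compact. Assume that every point of $F$ lies on an affine plane disjoint from $E$. For every $\iota>0$ there is a probability density $\mu\in C_c^\infty(\R\times\T^3)$ such that
\[
\int_E\|X_v\mu-1\|_{L^2(\T^3)}^2\dd v\le\iota,\qquad\qquad|\{X_v\mu>0\}|\le\iota\quad\text{for all }v\in F.
\]
\end{lemma}

\begin{proof}
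\step{Slopes} The set $\mathcal S=\{\sigma\in\R^3:\sigma\cdot v\ne1\text{ for all }v\in E\}$ is open and contains $0$. For $v\in F$, a small rotation of its plane about $v$ gives $\sigma\in\mathcal S$ with $\sigma\cdot v=1$. So there is a segment $[\sigma',\sigma'']\subset\mathcal S$ with rational endpoints such that $\sigma'\cdot v<1<\sigma''\cdot v$. Finitely many segments serve for all of $F$.

Divide each segment into $J$ equal parts. List $\sigma_0=0$ and then the nodes, segment by segment and without consecutive repetition, as $\sigma_1,\sigma_2,\dots$. With $C$ independent of $J$,
\begin{equation}\label{eq:slopes}
\sum_j|\sigma_{j+1}-\sigma_j|\le C,\qquad|1-\sigma_j\cdot v|\ge\frac1C\ \text{ on }E,\qquad\min_j|1-\sigma_j\cdot v|\le\frac CJ\ \text{ on }F.
\end{equation}

\step{Graphs} Write $\{\cdot\}$ for the fractional part. Put $\tau_0=0$ and
\[
\tau_{j+1}(y)=\tau_j(y)+n_j^{-1}\{n_jd_j\cdot y\},\qquad d_j=\sigma_{j+1}-\sigma_j,
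\]
where $n_j$ is large and $n_jd_j\in\mathbb Z^3$. There is a periodic tiling by convex polytopes on each of which $\tau_j$ is affine with gradient $\sigma_j$. Let $\mu_j$ be the image of Lebesgue measure under $y\mapsto(\tau_j(y),y)$. Then $X_v\mu_j$ is the image of Lebesgue measure under $\pi_j(y)=y-\tau_j(y)v$, whose Jacobian is $1-\sigma_j\cdot v$.

\step{Shadows along $E$} Fix $j$ and $v\in E$. On a polytope $P$ of the $j$th tiling, use $z=\pi_j(y)$ as a coordinate. Then
\[
\pi_{j+1}=z-n_j^{-1}\{n_j\xi\cdot z+c_P\}\,v,
\]
where $\xi\ne0$ does not depend on $P$, and $\lambda:=\xi\cdot v=d_j\cdot v/(1-\sigma_j\cdot v)$. This map of $z$ sends Lebesgue measure on $\R^3$ to the density $\Pi(n_j\xi\cdot z+c_P)$. Here $\Pi$ is the $1$-periodization of the uniform probability density on the interval with endpoints $0$ and $1-\lambda$. A direct computation gives $\int_0^1\Pi^2\le1+2|\lambda|$ if $|\lambda|\le\frac12$. Also $|1-\lambda|$ is bounded below by \eqref{eq:slopes}. So $\Pi\le C$ and $\int_0^1\Pi^2\le1+C|d_j|$ in all cases.

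We have $X_v\mu_j=|1-\sigma_j\cdot v|^{-1}\sum_P1_{\pi_j(P)}$. Outside an $O(1/n_j)$-neighborhood of the boundaries of the $\pi_j(P)$, the density $X_v\mu_{j+1}$ is the same sum with each term multiplied by $\Pi(n_j\xi\cdot z+c_P)$. It is bounded uniformly in $n_j$ and $v\in E$. Expand its square, bound each product of two values of $\Pi$ by the mean of their squares, and let $n_j\to\infty$. We get
\[
\limsup_{n_j\to\infty}\int_E\|X_v\mu_{j+1}\|_2^2\dd v\le(1+C|d_j|)\int_E\|X_v\mu_j\|_2^2\dd v .
\]
By \eqref{eq:slopes}, if the $n_j$ are chosen successively large enough, the last measure $\mu'$ satisfies $\int_E\|X_v\mu'\|_2^2\dd v\le C_*$, with $C_*$ independent of $J$.

\step{Shadows along $F$} The set $\pi_j(\T^3)$ is a finite union of polytopes, of measure at most $|1-\sigma_j\cdot v|$. Choose $r_j>0$ so that, for all $v\in F$, its $r_j$-neighborhood has measure at most $|1-\sigma_j\cdot v|+1/J$. We also require that $\max_F|v|\sum_{i\ge j}n_i^{-1}\le r_j/2$. Let $\mu''$ be a mollification of $\mu'$ at a sufficiently small scale. Then $X_v\mu''$ vanishes outside each of these neighborhoods, so $|\{X_v\mu''>0\}|\le C/J$ on $F$. Mollification does not increase $\|X_v\mu'\|_2$.

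\step{Averaging} Let $\mu$ be the mean of $n$ translates of $\mu''$ in $y$, chosen independently and uniformly in $\T^3$. The expectation of $\int_E\|X_v\mu-1\|_2^2\dd v$ is at most $C_*/n$. For every choice, $|\{X_v\mu>0\}|\le Cn/J$ on $F$. Take $n$ large, then $J$ large.
\end{proof}

We shall take for $E$ a union of six closed balls $\bar B(p_l,r_l)$. Then
\begin{equation}\label{eq:hull}
|v-p_l|>6r_l\ \text{ for all }l\quad\Longrightarrow\quad v\text{ lies on a plane disjoint from }E.
\end{equation}
Indeed, the planes through $v$ which meet the $l$th ball form a proportion $r_l/|v-p_l|<\frac16$ of all planes through $v$.

\section{Production of a cold beam}\label{sec:beam}

We first fix the state which will be reproduced. Let $b=(3,0,0)$ and $q(v)=9-|v-b|^2$. On the sphere $\{q=0\}$ and inside $B_{1/2}$, choose five distinct points $u_*,u_1,\dots,u_4$, with $u_1,\dots,u_4$ affinely independent. Fix $g_0\in C_c^\infty(B_{1/2})$ such that
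\[
0\le g_0\le3,\qquad g_0=1\ \text{ near }u_1,\dots,u_4,\qquad g_0=e\ \text{ near }u_* .
\]

In this section collisions are instantaneous, $y\in\T^3$ is a microscopic position, and the macroscopic position $x$ is a parameter. A \emph{program} consists of times $s_1<\dots<s_N$ and non-negative functions $\theta_i\in C_c^\infty(B_2\times\T^3)$. It acts on a function $g(x,v)$ as follows. Start from $G(x,y,v)=g(x,v)$. At time $s_i$, replace $G(x,y,\cdot)$ by $\Phi_{\theta_i(x,y)}G(x,y,\cdot)$. Between these times, solve $\partial_sG+v\cdot\nabla_yG=0$. The result just after $s_N$ is denoted by $G_{\rm out}$.

By Section~\ref{sec:tools}, all these functions are smooth in $(x,y)$ with values in the Schwartz space. They are positive wherever $g(x,v)$ is.

\begin{theorem}[Cold beam]\label{thm:beam}
There is $\eta\in(0,\frac1{10})$ with the following property. Let $\cK$ be a set of smooth non-negative functions on $\bar B_4\times\R^3$, with $\jv v^k\partial^\beta g$ uniformly bounded on $\cK$ for all $k,\beta$, and with $|g-g_0(v)|\le3\eta W^{1/2}$. If $\eps>0$ is small enough, then for every $g\in\cK$ there is a program such that
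\[
|\eps G_{\rm out}(x,y,v)-g_0(x)|\le\frac\eta{200}\qquad\text{for }|x|\le3,\ y\in\T^3,\ |v-(b-x)|\le30\eps .
\]
\end{theorem}

Thus the beam emitted at $x$ has velocity $b-x$ and height $g_0(x)/\eps$.

\begin{proof}
Two small numbers $\kappa,\eta_2\in(0,1)$ will be chosen at the end, before $\eps$. Constants $C$ may depend on $\cK$ but not on $\kappa,\eta_2,\eps$. The symbol $o(1)$ refers to $\eps\to0$ with $\kappa,\eta_2$ fixed, uniformly in $g$ and $x$. Set
\[
\delta=\frac7{\log(1/\eps)},\qquad r=\eps^{0.45},\qquad\varrho=60\eps .
\]
Until the last step we assume $|x|\le1$ and omit $x$ from the notation. All objects depend smoothly on $x$. Put $v_0=b-x$ and $\sB=B(v_0,\varrho)$.

\step{The Maxwellian} Let $u_0\in[u_*,b]$ satisfy $q(u_0)=\delta$. Define $M=\exp(\beta q+\ell)$, with $\ell$ affine, by requiring $M(u_l)=g(u_l)$ for $l=0,\dots,4$. The last four conditions determine $\ell$ and give $|\ell|\le C\eta$ on $B_5$. The first gives $\beta\delta=\log g(u_0)-\ell(u_0)$. We fix $\eta$, depending only on $g_0$ and the chosen points, so that $\beta\delta\in[0.95,1.05]$. Then $M$ is a Maxwellian and $|\nabla\log M|\le C/\delta$ on $B_5$. Since $8\le q(v_0)\le9$, the number $K=M(v_0)$ satisfies
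\[
\eps^{-1.05}\le K\le\eps^{-1.4}.
\]
Let $U=\bigcup_{l=0}^4\bar B(u_l,r)$, and let $6U$ be the union of the concentric balls of radius $6r$. Then
\begin{equation}\label{eq:fit}
\begin{gathered}
h(g,M)\le C(r/\delta)^2\ \text{ and }\ C^{-1}\le M\le C\quad\text{on }6U,\\
h(g,M)\le M=K(1+o(1))\quad\text{on }B(v_0,13\varrho).
\end{gathered}
\end{equation}
There is also $\bar h\in L^1(\R^3)$, depending on $\eps$ but not on $x$, with $h(g,M)+M\le\bar h$. Define
\[
k=\frac{g_0(x)+\eta_2}\eps,\qquad\alpha=\frac kK\le4\eps^{0.05}.
\]
The aim is to raise a proportion $\alpha$ of the rays with velocity in $\sB$ to the value $K$.

\step{The masks} Take a smooth partition of unity $\chi_j$ on $\bar B_1$, subordinate to balls $B(x_j,\varrho)$. Apply Lemma~\ref{lem:blind} with $E_j=U\cup\bar B(b-x_j,2\varrho)$. By \eqref{eq:hull}, $F_j$ may be any compact subset of the complement of $Z_j=\{0\}\cup6U\cup\bar B(b-x_j,12\varrho)$. We can therefore obtain densities $\mu_j$ such that
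\begin{equation}\label{eq:muj}
\int_{E_j}\|X_v\mu_j-1\|_2^2\dd v\le\eps^3,\qquad\sum_j\int_{\R^3\setminus Z_j}|\{X_v\mu_j>0\}|\,\bar h(v)\dd v\le\eps^3 .
\end{equation}
Let $\mu=\sum_j\chi_j(x)\mu_j$. By convexity, $\int_\Omega\|X_v\mu\|_2^2\dd v\le2|\Omega|$ for $\Omega=U$ and $\Omega=\sB$.

Let $s_i$ run through a grid of small mesh $\Delta$ covering the time supports of the $\mu_j$. Put $p_i(y)=\alpha\Delta\,\mu(s_i,y)<1$. For integers $n_i$ and $\iota>0$, define
\[
\phi_i(y)=\cos(2\pi n_iy_1)-\cos(\pi p_i(y)),\qquad O_i=\{\phi_i>0\},\qquad O_i'=\{\phi_i\ge\iota\}.
\]
We call the sets $O_i$ masks. As $n_i\to\infty$, $1_{O_i}$ converges weakly to $p_i$. If $n_1\ll n_2\ll\cdots$, then also
\[
|(O_i-s_iv)\cap(O_{i'}-s_{i'}v)|\longrightarrow\int p_i(y+s_iv)\,p_{i'}(y+s_{i'}v)\dd y\qquad(i\ne i').
\]
These limits are uniform in $x$ and $v$, because the $p_i$ are uniformly Lipschitz. Moreover $\sum_ip_i(y+s_iv)$ is a Riemann sum for $\alpha X_v\mu(y)$. So we may choose $\Delta$, then $\iota$, then the $n_i$, in such a way that for all $x$
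\begin{gather}
\Big|\sum_i|O_i|-\alpha\Big|\le\eps\alpha,\qquad\sum_i|O_i\setminus O_i'|\le\eps\alpha,\label{eq:area}\\
\int_\Omega\sum_{i\ne i'}|(O_i-s_iv)\cap(O_{i'}-s_{i'}v)|\dd v\le3\alpha^2|\Omega|\qquad(\Omega=U,\ \sB).\label{eq:double}
\end{gather}

Take $\zeta\in C_c^\infty(B_1;[0,1])$ equal to $1$ on $\bar B_{1/2}$, and a smooth non-decreasing $\vartheta\ge0$ which is positive exactly on $(0,\infty)$. Set $\theta_i=\Theta_i\,\zeta(x)\,\vartheta(\phi_i)$. Let $G_i(y,\cdot)$ be the state just after time $s_i$. The states just before $s_i$ form a compact family, so we can choose the constants $\Theta_i$ successively so large that
\begin{equation}\label{eq:relax}
\|G_i(y,\cdot)-M_{G_i(y,\cdot)}\|_{L^1}\le\eps^4\qquad\text{for }y\in O_i',\ |x|\le\tfrac12 .
\end{equation}

\step{The entropy bound} Label the ray $s\mapsto(y+sv,v)$ by $(y,v)$. Let $G^\flat(y,v)$ be the value on this ray after the last mask, and let $\bar G(v)=\int G^\flat\dd y$. Let $\cR$ be the set of rays which meet a mask, that is, $y+s_iv\in O_i$ for some $i$. Outside $\cR$ we have $G^\flat=g$.

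For each $v$, the section of $\cR$ has measure at most $2\alpha$. It is also contained in $\{X_v\mu>0\}$. By \eqref{eq:muj}, the integral of $\bar h$ over the part of $\cR$ where $v\notin6U\cup B(v_0,13\varrho)$ is at most $\eps^3$.

Every ray through a point of a mask belongs to $\cR$. So \eqref{eq:H} applies on $\cR$ at each time $s_i$, and \eqref{eq:fit} gives
\begin{equation}\label{eq:budget}
\int_\cR h(G^\flat,M)\le\int_\cR h(g,M)\le C\alpha r^5\delta^{-2}+C\alpha K\varrho^3+\eps^3\le Ck\varrho^3 .
\end{equation}
For the last inequality, $r^5\delta^{-2}\le\eps^2\le K\eps^3$ and $k\ge1$. We shall use Young's inequality
\begin{equation}\label{eq:young}
\lambda s\le h(s,M)+e^\lambda M\qquad(\lambda>0).
\end{equation}
With $\lambda=1$ it yields, for all $|x|\le1$,
\begin{equation}\label{eq:excess}
\tfrac12g\le\bar G\le g+G_{\rm e},\qquad G_{\rm e}\ge0,\qquad\int_{\R^3\setminus6U}G_{\rm e}\le Ck\varrho^3,\qquad\int_{\R^3}G_{\rm e}\le C.
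\end{equation}
Here $G_{\rm e}=\int G^\flat1_\cR\dd y$. The last bound holds because $\bar G$ has the same mass and energy as $g$.

\step{Identification of the gas on the masks} Assume $|x|\le\frac12$. We claim that
\begin{equation}\label{eq:L1}
\int_\sB|\bar G-k|\dd v=o(1)\,k\varrho^3 .
\end{equation}
Consider the points $P=(i,y)$ with $y\in O_i$, equipped with Lebesgue measure. Write $G_P=G_i(y,\cdot)$ and $M_P=M_{G_P}$. Call $v$ \emph{single} for $P$ if the ray through $(s_i,y)$ with velocity $v$ meets no other mask. Single pairs $(P,v)$ correspond, injectively and with preservation of measure, to rays in $\cR$ on which $G^\flat=G_P(v)$.

Call $P$ \emph{good} if $y\in O_i'$, if at least half of each ball $\bar B(u_l,r)$ is single for $P$, and if
\[
\int_{\{v\in U\text{ single}\}}h(G_P,M)\dd v\le\eps^{0.1}r^3 .
\]
By \eqref{eq:area}, \eqref{eq:double} and \eqref{eq:budget}, the other points have measure at most
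\[
\eps\alpha+C\alpha^2+C\alpha K\varrho^3\eps^{-0.1}r^{-3}\le\eps\alpha+C\alpha^2+C\alpha\eps^{0.15}=o(1)\alpha .
\]

Let $P$ be good. By \eqref{eq:relax}, \eqref{eq:fit} and Chebyshev's inequality, each $\bar B(u_l,r)$ contains a point $u_l'$ where $|\log(M_P/M)|\le C\eps^{0.05}$. Write $\log(M_P/M)=\beta'q+\ell'$ with $\ell'$ affine. We have $q(u_l')=O(r)$ for $l\ge1$ and $q(u_0')=\delta+O(r)$. The points $l\ge1$ give $|\ell'|\le C(\eps^{0.05}+r|\beta'|)$ on $B_5$. The point $l=0$ then gives $|\beta'|\le C\eps^{0.05}/\delta=o(1)$. Thus $M_P=K(1+o(1))$ on $\sB$, and by \eqref{eq:relax}
\begin{equation}\label{eq:good}
\int_\sB|G_P-K|\dd v=o(1)K\varrho^3 .
\end{equation}

We now split the rays with velocity in $\sB$ into three classes. Those outside $\cR$ contribute at most $4$ to $\bar G$, which is $o(1)k$.

The second class comes from single pairs with $P$ good. For each $v$ its section has measure at most $\alpha(1+\eps)$. By \eqref{eq:area} and \eqref{eq:double}, the mean of this measure over $\sB$ is $\alpha(1+o(1))$. So by \eqref{eq:good} the contribution of this class to $\bar G$ is within $o(1)k\varrho^3$ of $\alpha K=k$ in $L^1(\sB)$.

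The remaining rays have measure at most $p\alpha\varrho^3$, with $p=o(1)$. By \eqref{eq:budget} and \eqref{eq:young} with $e^\lambda=1/p$, they carry a mass at most $Ck\varrho^3/\log(1/p)$. This proves \eqref{eq:L1}.

\step{Pointwise control} Let $\theta_*=\kappa\varrho^2$ and $|\bar v-v_0|\le\varrho/2$. By \eqref{eq:excess}, Lemma~\ref{lem:hom}(2) applies to $\bar G$ with a uniform constant. Its weight $\psi$ satisfies
\[
\int_{\R^3\setminus\sB}\psi\le C\kappa^{1/2}\theta_*^{3/2},\qquad\psi\le C\kappa^2\ \text{ outside }\sB,\qquad\psi\le C\theta_*^2\ \text{ on }6U .
\]
We take $\lambda=k$ if $|x|\le\frac12$ and $\lambda=0$ otherwise. Using \eqref{eq:excess} and \eqref{eq:L1}, we find
\begin{align*}
|\Phi_{\theta_*}\bar G(\bar v)-k|&\le C\big(\kappa^{1/2}+o(1)\big)k+C&&\text{if }|x|\le\tfrac12,\\
\Phi_{\theta_*}\bar G(\bar v)&\le C\kappa^{-3/2}k+C&&\text{if }\tfrac12\le|x|\le1 .
\end{align*}
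In the second case $g_0(x)=0$ and $k=\eta_2/\eps$. Choose $\kappa$, then $\eta_2$, then $\eps$ small. In both cases we obtain $|\eps\Phi_{\theta_*}\bar G(\bar v)-g_0(x)|\le\eta/400$.

It remains to remove the average in $y$. Add to the program one last time $s$, with the function $\theta_*\zeta'(x)$, where $\zeta'\in C_c^\infty(B_2;[0,1])$ equals $1$ on $\bar B_1$. Just before time $s$ the state is $G^\flat(y-sv,v)\le C_\eps\omega$. By Fourier expansion in $y$ and the Riemann--Lebesgue lemma, it converges weakly in $v$ to $\bar G$ as $s\to\infty$, uniformly in $(x,y)$. By Lemma~\ref{lem:hom}(1) and compactness in $x$, the conclusion holds for $|x|\le1$ once $s$ is large.

For $|x|\ge1$ only the last collision acts. The maximum principle gives $G_{\rm out}\le C$, and $g_0(x)=0$. So the conclusion holds there as well.
\end{proof}

\section{The amplification lemma}\label{sec:cycle}

Equation \eqref{eq:main} keeps its form, and $\nu$ keeps its range, under the change of unknown
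\begin{equation}\label{eq:scale}
f'(t',x',v')=\eps f\big(\bar t+\eps t',\ b+\eps(t'b-x'),\ b-v'\big).
\end{equation}
Let $\eta$ be as in Theorem~\ref{thm:beam}, and let $\Gamma=\{(x,v):|x|\le10\jv v\}$. We say that a state $f(x,v)$ is \emph{$A$-admissible} if
\[
0\le f\le AW\ \text{ everywhere},\qquad|f-g_0(v)|\le\eta W^{1/2}\ \text{ on }\Gamma .
\]

\begin{lemma}[Amplification]\label{lem:cycle}
There exist $\eps\in(0,\frac12)$, $A\ge\sup g_0/W$, $0<\nu_0<\nu_1$, and a finite family of smooth functions $\nu:[0,\bar t]\times\R^3\to[\nu_0,\nu_1]$ with the following properties. For each member, $\bar t\in[1,2]$ and $\nu=\nu_0$ outside a compact subset of $(0,\bar t)\times B_6$. For every $A$-admissible datum there is a member such that the classical solution satisfies $f\le2AW$ as long as it exists. If it exists up to $\bar t$, then the state $f'(0)$ defined by \eqref{eq:scale} is $A$-admissible.
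\end{lemma}

\begin{proof}
The objects are chosen in the following order: a time $t_1$, a set $\cK$, the number $\eps$, finitely many programs, the constant $A$, two small numbers $\sigma$ and $\ell$, and finally $\nu_0$. We argue on a time interval on which $f\le4AW$, and we shall improve this to $f\le2AW$. This suffices, since by \eqref{eq:weights} the latter bound implies the former for a further short time.

Each member of the family has the form
\[
\nu=\nu_0+(1-\nu_0)\zeta_1(t,x)+\nu_{\rm p}(t,x),\qquad\bar t=t_2+1,\qquad t_1<t_2\le\tfrac1{10}.
\]
Here $\zeta_1\in C_c^\infty((0,t_2)\times B_6;[0,1])$ equals $1$ on $[t_1/2,t_1]\times B_5$, and is the same for all members up to time $t_1$. The function $\nu_{\rm p}\ge0$ is supported in $(t_1,t_2)\times B_2$.

\step{Compactness} Consider an incoming point of $\partial B_8$ at a time $t\le t_1$. Its backward ray stays outside $B_8$ and starts in $\{|x|\le9\jv v\}$. We claim that $|f-g_0|\le2\eta W^{1/2}$ at this point if $\nu_0$ is small. For $|v|$ larger than some $V(A)$ this follows from $f\le4AW$. For the other velocities it follows from Lemma~\ref{lem:free} with a small radius.

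In $B_8$, the function $w=f-g_0$ satisfies $|Yw-\nu Q(f,w)|\le Cm[f]W^{1/2}$. As long as $m[f]\le m_*:=m[g_0]+m[W^{1/2}]$ there, comparison gives $|w|\le(2\eta+Ct)e^{Ct}W^{1/2}$. Fix $t_1\le\frac1{20}$ so small, depending only on $g_0$ and $\eta$, that $7m_*t_1\le\frac1{10}$ and $(2\eta+Ct_1)e^{Ct_1}\le3\eta$. By continuity of $m[f]$,
\begin{equation}\label{eq:phase1}
|f-g_0|\le3\eta W^{1/2}\qquad\text{on }[0,t_1]\times\bar B_8\times\R^3 .
\end{equation}
We have $\nu=1$ on $[t_1/2,t_1]\times B_5$. By Lemma~\ref{lem:reg}, the restriction of $f(t_1)$ to $\bar B_4\times\R^3$ belongs to a set $\cK$ as in Theorem~\ref{thm:beam}, which depends only on $g_0$, $\eta$ and $t_1$. We may take $\cK$ compact for the norm $\sup|g|/\omega$. We now fix $\eps$ as in Theorem~\ref{thm:beam}, and smaller than the fixed constants met below.

\step{Realization of a program} Let $g\in\cK$, with its program $(s_i,\theta_i)_{i\le N}$. Let $\Xi$ be smooth and non-decreasing, from $0$ to $1$, with $\Xi'$ supported in $(0,1)$. For $0<\sigma<1$ put $\tilde s_i=s_i-s_1+i\sigma$. We spread the $i$th collision over $[\tilde s_i,\tilde s_i+\sigma]$, and suspend transport during this interval. That is, we define $G(s,x,y,v)$ by $G(0)=g$ and
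\[
\partial_sG=\frac{\theta_i}\sigma\,\Xi'\Big(\frac{s-\tilde s_i}\sigma\Big)Q(G,G)\ \text{ on }[\tilde s_i,\tilde s_i+\sigma],\qquad\partial_sG+v\cdot\nabla_yG=0\ \text{ elsewhere}.
\]
Then $G=G_{\rm out}$ at $S=\tilde s_N+\sigma$. The Schwartz bounds on $G$ and its derivatives in $(x,y,v)$, and a positive lower bound on $\rho[G]$, do not depend on $\sigma$. Set $t_2=t_1+\ell S$ and, with $s=(t-t_1)/\ell$,
\[
\nu_{\rm p}=\frac1{\ell\sigma}\sum_i\theta_i\Big(x,\frac x\ell\Big)\Xi'\Big(\frac{s-\tilde s_i}\sigma\Big),\qquad F(t,x,v)=G\Big(s,x,\frac x\ell,v\Big).
\]
The residual $YF-\nu Q(F,F)$ consists of $v\cdot\nabla_xG-(\nu-\nu_{\rm p})Q(G,G)$, and of $\ell^{-1}v\cdot\nabla_yG$ during the collisions. Hence the hypotheses of Lemma~\ref{lem:stab} on $F$ hold in $[t_1,t_2]\times\bar B_3$, with $\int R\le L(\ell+\sigma)$. The constant $L$ depends only on $g$ and its program.

Suppose that $|f(t_1)-g|\le d\,\omega$ on $\bar B_4\times\R^3$. On $|x|=3$ we have $F=g$, and $\nu\le1$ nearby. As in the first step, Lemma~\ref{lem:free} gives $|f-F|\le2d\,\omega$ on $[t_1,t_2]\times\partial B_3\times\R^3$, if $\ell$ is small in terms of $A$, $d$ and $g$. Lemma~\ref{lem:stab} then gives
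\[
|f-F|\le L'\big(2d+L(\ell+\sigma)\big)\omega\qquad\text{on }[t_1,t_2]\times\bar B_3\times\R^3,
\]
with $L'$ independent of $A$, $\ell$ and $\sigma$. We can thus choose $d=d_g>0$, \emph{independently of $A$}, so that for small $\sigma$ and $\ell$ we have $|f-F|\le\omega$ and $\rho[f]\ge\frac12\inf\rho[G]$ on this set.

Cover $\cK$ by finitely many balls with centers $g$ and radii $d_g$. Their programs define the family. Given the datum, we use a member whose ball contains $f(t_1)$; if the solution does not reach $t_1$, we use any member. There is a constant $C_1$, depending only on this finite collection, such that
\begin{gather}
f\le C_1,\quad m[f]\le C_1,\quad\rho[f]\ge1/C_1\qquad\text{on }[t_1,t_2]\times\bar B_3,\label{eq:C1}\\
|\eps f(t_2,x,v)-g_0(x)|\le\frac\eta{100}\qquad\text{for }|x|\le3,\ |v-(b-x)|\le30\eps .\label{eq:beam}
\end{gather}

\step{The global bound} Choose $A\ge C_1\exp(7C_1^2)$ with $A\ge\sup g_0/W$. We estimate $\nu Q(f,W)$ by \eqref{eq:weights} at the points where $f>AW$.
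\begin{itemize}
\item Where $\nu=\nu_0$, it is at most $C(A)\nu_0W$.
\item In $[0,t_1]\times B_6$, it is at most $7m_*W$, by \eqref{eq:phase1}.
\item For $t\in[t_1,t_2]$ and $|x|\ge2$, it is at most $C(A)W$.
\item For $t\in[t_1,t_2]$ and $|x|\le2$, the inequality $f>AW$ and \eqref{eq:C1} force $\jv v>7C_1^2$. So $Q(f,W)\le0$.
\end{itemize}
Comparison with a time-dependent multiple of $W$ gives
\[
f\le A\exp\big(\tfrac1{10}+C(A)(\nu_0+\ell S)\big)W\le2AW
\]
for small $\ell$ and $\nu_0$. Since $W(b-v')\le e^3W(v')$, we also get $f'(0)\le2e^3\eps AW\le AW$.

\step{The focus} Let $(x',v')\in\Gamma$. The value $f'(0,x',v')$ is $\eps$ times the value of $f$, at time $\bar t$, on a ray with velocity $v=b-v'$. For $t\le t_2$ the position of this ray is
\[
X(t)=(1+t_2-t)v'-(t_2-t)b-\eps x' .
\]
Recall that $\nu=\nu_0$ after $t_2$. We use Lemma~\ref{lem:free} with a small radius, and then take $\ell$ and $\nu_0$ small. Note that $W^{1/2}(v')\ge e^{-4}>\frac3{200}$ for $|v'|\le\frac{15}2$.

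If $|v'|\le\frac52$, then $X(t_2)=v'-\eps x'$ and $|v-(b-X(t_2))|=\eps|x'|\le27\eps$. So \eqref{eq:beam} holds near this ray, and $|f'(0,x',v')-g_0(v')|\le\frac\eta{100}+C\eps\le\frac{3\eta}{200}$.

If $\frac52\le|v'|\le\frac{15}2$, the ray stays in $\{2<|x|<8\}$ during $[t_1,t_2]$. Starting from \eqref{eq:phase1} at time $t_1$, we get $f'(0,x',v')\le5\eps\le\frac{3\eta}{200}$.

Choose $V$ so that $AW\le\eta W^{1/2}$ for $|v'|\ge V$. If $\frac{15}2\le|v'|\le V$, then $|X(t)|\ge7$ on $[0,t_2]$ and $|X(0)|\le4|v|$. So $\nu=\nu_0$ near the whole ray, which starts well inside $\Gamma$. Hence
\[
f'(0,x',v')\le2\eps\eta W^{1/2}(v)\le\eta W^{1/2}(v').
\]

If $|v'|\ge V$, the same inequality follows from $f'(0)\le AW$. In the last three cases $g_0(v')=0$. Thus $f'(0)$ is $A$-admissible.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
The homogeneous state $g_0(v)$ is $A$-admissible. Apply Lemma~\ref{lem:cycle} to it, change variables by \eqref{eq:scale}, and repeat. The bound $f\le2AW$ and Lemma~\ref{lem:cont} show that the solution exists throughout each step.

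In the original variables, the $n$th step starts at a time $t_n$ and lasts between $\eps^n$ and $2\eps^n$. During this step, $\nu-\nu_0$ is supported within distance $C\eps^n$ of a point $x_n$, and $|x_{n+1}-x_n|\le C\eps^n$. The velocity variable is alternately $v$ and $b-v$. So $(t_n,x_n)$ converges to a point $(T,x_*)$, and $T-t_n$ is comparable to $\eps^n$. Extended by $\nu_0$, the function $\nu$ takes values in $[\nu_0,\nu_1]$ and is smooth outside $(T,x_*)$.

During the $n$th step, $f\le C\eps^{-n}e^{-|v|}$. At $(t_n,x_n)$, the function $\eps^nf$ differs from $g_0$ by at most $\eta W^{1/2}$, up to the reflection $v\mapsto b-v$. This gives the statements on the density, the mean velocity and the temperature. Finally, $\nu_0f$ solves \eqref{eq:main} with the frequency $\nu/\nu_0\in[1,\nu_1/\nu_0]$.
\end{proof}

\begin{remark}
Infinite mass plays no role. The datum $\chi(x)g_0(v)$ is $A$-admissible if $\chi\in C_c^\infty(\R^3;[0,1])$ equals $1$ on $B_{12}$. For it, Lemma~\ref{lem:cycle} gives a frequency between two positive constants for which there is no global classical solution.
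\end{remark}

\appendix
\section{Interior regularity and continuation}

The two statements below are standard consequences of the linear theory. We recall the arguments in the form needed here.

\begin{lemma}[Interior regularity]\label{lem:reg}
Let $f$ solve \eqref{eq:main} in $(s_1,s_2]\times B_R\times\R^3$, with $\nu\ge1/C_0$ smooth. Assume $0\le f\le C_0W^{1/2}$, and $f\ge1/C_0$ for $v$ in a fixed ball. Then $\jv v^k\partial^\beta f$ is bounded on $[s',s_2]\times\bar B_{R'}\times\R^3$ for all $k$, $\beta$, $s'>s_1$ and $R'<R$. The bounds depend only on these data and on the derivatives of $\nu$.
\end{lemma}

\begin{proof}
The matrix $a[f]$ is comparable to $I+|v|^2I-v\otimes v$. Following \cite{css}, fix $(t_0,x_0,v_0)$ and let $T$ be the identity on $\R v_0$ and $\jv{v_0}$ times the identity on $v_0^\perp$. With $r$ a small multiple of $\jv{v_0}^{-1}$, the function
\[
f\big(t_0+r^2t,\ x_0+r^2tv_0+r^3Tx,\ v_0+rTv\big)
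\]
solves a kinetic Fokker--Planck equation in the unit cylinder. Its matrix is uniformly elliptic and its lower order coefficients are bounded, uniformly in $v_0$. Bounded solutions of such equations satisfy an interior H\"older estimate \cite{im,gimv}. So $f$ is H\"older continuous, with a fixed exponent and a local norm at most $C\jv{v_0}^NW^{1/2}(v_0)$.

The moments of $f$, and hence the coefficients, are then H\"older continuous in $(t,x)$. Higher derivatives are estimated by applying the kinetic Schauder estimate to difference quotients in the same cylinders, as in \cite{hs,im2}. Each step costs a power of $\jv{v_0}$, which the exponential decay absorbs.
\end{proof}

\begin{lemma}[Continuation]\label{lem:cont}
Let $\nu$ be smooth with bounded derivatives, bounded below by a positive constant, and constant near $t=0$. The datum $g_0(v)$ generates a classical solution, which can be continued as long as $f/W$ is bounded.
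\end{lemma}

\begin{proof}
For small times the solution is the homogeneous one. Suppose $f\le CW$ on $[0,t_*)$. For small $r$ and large $C'$, the function $e^{-C't}(r^2-|v-u_1|^2)_+^3$ is a subsolution. This gives the lower bound required in Lemma~\ref{lem:reg}, uniformly in $x$.

Restart at a time $t_0<t_*$, replacing the moments in $Q$ by smooth averages over the recent past. The equation becomes linear on successive short intervals. The barriers above, and \eqref{eq:weights}, give uniform upper and lower bounds on $[t_0,t_0+\tau]$, with $\tau>0$ independent of $t_0$. Comparison also keeps these solutions within $C_{t_0}(t-t_0)\omega$ of $f(t_0)$. The H\"older estimate lets us remove the averaging. By Lemma~\ref{lem:reg} the limit is classical for $t>t_0$, and by Lemma~\ref{lem:stab} it coincides with $f$ before $t_*$. Take $t_0>t_*-\tau$.
\end{proof}

\end{document}
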